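\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Vol}{Vol}

\title{Counting the maxima of the entropic principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For compact Calabi-Yau threefolds, every regular critical point of the entropy functional of Gukov, Saraikin and Vafa is known to be a local maximum. We show that, over the whole moduli space and for all choices of the fixed period together, only finitely many of these maxima lie above any positive height. In particular, a greatest height is attained. We also find their asymptotic number. With two or more moduli it is given by the volume formula of Denef and Douglas. With one modulus, each large complex structure point adds a term of the same order, which we compute. For the mirror quintic the true count is $9/4$ times the volume prediction.
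\end{abstract}

\section{Is there a highest maximum?}

String theory has a great many vacua, and one would like to know whether the theory itself ranks them. One proposal starts from the wavefunctions of \cite{OVV} for type IIB flux compactifications on $S^1\times S^2\times M$, whose norms are set by black hole entropies. Gukov, Saraikin and Vafa \cite{GSV} suggested that the preferred complex structures on the Calabi-Yau $M$ are those that maximize
\begin{equation}
S=-\frac{i\pi}{4}\int_M\Omega\wedge\bar\Omega
\qquad\hbox{subject to}\qquad \int_\gamma\Omega=1 ,
\label{principle}
\end{equation}
where $\gamma$ is a 3-cycle. Fiol \cite{Fiol} showed that for compact $M$ every regular critical point of this problem is a local maximum. As there are infinitely many cycles, he concluded that the principle needs a further rule for choosing $\gamma$.

The obvious candidate for such a rule is to compare the heights of the maxima. This makes sense because $\gamma$ is integral, so (\ref{principle}) leaves no continuous freedom to rescale $S$. But the moduli space is not compact, and a local argument cannot exclude a sequence of ever higher maxima running off to its boundary. In this paper we exclude such sequences, and we count the maxima above a given height.

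Let $\cM$ be a smooth connected quasi-projective variety of dimension $n=h^{2,1}\geq1$. We assume that it carries a smooth projective family of Calabi-Yau threefolds with $h^{1,0}=0$, whose Kodaira-Spencer map is everywhere an isomorphism. Moduli spaces of polarized Calabi-Yaus have finite covers of this kind \cite{Viehweg}, and we will only use the variation of Hodge structure. A \emph{critical pair} $(z,\gamma)$ consists of a point $z\in\cM$ and a class $\gamma\in H_3(M_z,\bZ)/\hbox{torsion}$ such that $z$ is critical for (\ref{principle}). Pairs on the universal cover that are related by monodromy are thus counted once, while $\gamma$ and $-\gamma$ are counted separately. Set
\begin{equation}
\cN(R)=\#\Big\{\hbox{critical pairs with } S\geq \frac{\pi}{4R^2}\Big\}.
\end{equation}

Our result is the following. {\em The number $\cN(R)$ is finite for every $R$. There is a $\delta>0$, depending only on $n$, such that as $R\to\infty$}
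\begin{align}
\cN(R)&=\frac{2^{n+1}\pi}{n+1}\Vol(\cM)\,R^{2n+2}+O(R^{2n+2-\delta})
&&(n\geq2),\label{many}\\
\cN(R)&=\Big(2\pi\Vol(\cM)+\frac{\pi^2}{2}\sum_P r_P\Big)R^4+O(R^{4-\delta})
&&(n=1).\label{one}
\end{align}
Here $\Vol$ is the Weil-Petersson volume, and $P$ runs over the large complex structure points of the curve $\cM$. The positive integer $r_P$, defined in section 3, depends only on the local monodromy and equals 1 for the mirror quintic. It follows that {\em there is a largest critical value of $S$, and it is attained at finitely many points of $\cM$.}

Critical pairs are the same thing as black hole attractor points \cite{FKS,Moore} together with their charges, and $\cN(R)$ counts those with Bekenstein-Hawking entropy at most $\pi R^2$. In this language the volume term was found by Denef and Douglas \cite{DD}, who treated the charges as continuous. Over a compact part of moduli space such approximations are justified by lattice point counting; see \cite{DSZ} for flux vacua and \cite{Douglas,Zelditch} for attractors. In \cite{Douglas} the finiteness of the total number is inferred from that of the volume \cite{LuSun}. However, an unbounded region of finite volume can contain infinitely many lattice points, and (\ref{one}) shows that the volume does not always give even the leading term. The finiteness theorems for Hodge classes \cite{CDK} and self-dual classes \cite{BGST} do hold on all of $\cM$, but they rely on the Hodge norm being an intersection number of integral classes, which is not so for a general attractor charge. To our knowledge, neither the finiteness of $\cN(R)$ nor its asymptotics has been proved before for a general moduli space.

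Section 2 reviews the special geometry and asymptotic Hodge theory that we need, and then proves finiteness and (\ref{many}). Section 3 treats one-modulus models, completes the proof of (\ref{one}) and gives examples.

\section{Critical points and the boundary of moduli space}

We first recall the local theory of the critical points and the behavior of the periods near the boundary. We then show that integrality of $\gamma$ limits how far out a critical point of given height can lie, and that few critical points lie far out. The strategy of cutting off the cusps and counting the rest by volume goes back to Davenport \cite{Davenport}.

\subsection{Special geometry}

Let $H_\bZ=H^3(M,\bZ)/\hbox{torsion}$, a lattice of rank $2n+2$ with unimodular intersection form $Q$. We identify cycles with their Poincar\'e duals. The Hodge norm is $\|v\|^2=i^{p-q}Q(v,\bar v)$ on $H^{p,q}$, and
\begin{equation}
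e^{-K}=\|\Omega\|^2,\qquad g_{i\bar j}=\partial_i\partial_{\bar j}K,\qquad
\Vol(\cM)=\int_\cM\det(g_{i\bar j})\prod_i d\re z_i\;d\im z_i .
\end{equation}
The forms $D_i\Omega=\partial_i\Omega+(\partial_iK)\Omega$ are a basis of $H^{2,1}$, with Hodge inner products $e^{-K}g_{i\bar j}$ \cite{CdO}. In terms of the central charge $Z=e^{K/2}Q(\gamma,\Omega)$, the functional (\ref{principle}) is
\begin{equation}
S=\frac{\pi}{4|Z|^2},
\end{equation}
so $\cN(R)$ counts the critical pairs with $|Z|\leq R$.

The local theory is that of the attractor mechanism \cite{FGK,Moore,FK}, and it holds for any real $\gamma\neq0$. In the gauge $Q(\gamma,\Omega)=1$ we have $\partial_iK=Q(\gamma,D_i\Omega)$. Hence $z$ is critical exactly when $\gamma\in H^{3,0}\oplus H^{0,3}$. In any gauge this says that, for some $C\in\bC^*$,
\begin{equation}
\gamma=\re(C\Omega),\qquad\hbox{and then}\qquad |Z|^2=\tfrac14|C|^2e^{-K}.
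\label{attr}
\end{equation}
Return to the gauge $Q(\gamma,\Omega)=1$. At a critical point $\bar\Omega$ is a combination of $\gamma$ and $\Omega$, both of which pair to zero with $\partial_i\partial_j\Omega$. Therefore
\begin{equation}
\partial_i\partial_jS=0,\qquad \partial_i\partial_{\bar j}S=-S\,g_{i\bar j}.
\label{hess}
\end{equation}
This recovers the result of \cite{Fiol}, and shows that the critical points for a given $\gamma$ are isolated.

We also need the volume swept out by the real charges. The Hodge metric is compatible with $Q$, so it gives $H_\bZ$ covolume one. At a given point choose the gauge and coordinates so that $K=\partial_iK=0$ and $g_{i\bar j}=\delta_{ij}$. Then $\Omega,\partial_i\Omega$ are orthonormal, and the map $(C,z)\mapsto\re(C\Omega)$ has Jacobian $2^{-n-1}|C|^{2n}$. Integrating over $|C|\leq2R$, we find that the real charges with a critical point in $U\subset\cM$ and $|Z|\leq R$ fill, with multiplicity, the volume
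\begin{equation}
c_n\Vol(U)\,R^{2n+2},\qquad c_n=\frac{2^{n+1}\pi}{n+1}.
\label{volume}
\end{equation}
This is the formula of \cite{DD}.

\subsection{Periods near the boundary}

Passing to a finite unramified cover multiplies $\cN$ and $\Vol$ by the degree. We may therefore assume that the monodromy is trivial modulo 3, which makes the local monodromies unipotent. Choose a smooth compactification of $\cM$ with normal crossing boundary. Around each of its points take a small polydisc, with coordinates $z_1,\dots,z_n$ that extend past its closure, in which the boundary is $z_1\cdots z_k=0$. Interior points have $k=0$. For $j\leq k$ write $z_j=e^{2\pi it_j}$, $t_j=x_j+iy_j$, and let $N_j$ be the logarithm of the monodromy. Up to a permutation of the indices, every point of $\cM$ in the polydisc lies in the \emph{sector}
\begin{equation}
0\leq x_j<1,\qquad y_1\geq y_2\geq\dots\geq y_k\gg1 .
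\end{equation}
Put $s_j=y_j/y_{j+1}\geq1$, with $y_{k+1}=1$. The constants in $\lesssim$ and $O(\cdot)$ depend only on the sector, and $o(1)$ is a quantity that can be made uniformly small by shrinking the polydisc. We fix a constant norm $|\cdot|$ on $H_\bC$.

Let $W^j$ be the monodromy weight filtration of $N_1+\dots+N_j$, centered at zero. Every $N_i$ preserves it, and lowers it by two if $i\leq j$ \cite{CK82}. We use four further known results.

\begin{itemize}
\item[(a)] \emph{Nilpotent orbit theorem} \cite{Schmid}, in the normal form of \cite[\S2]{CK89}. We can take $\Omega=e^{\sum t_jN_j}a(z)$ with $a(z)=G(z)a_0$. The matrix $G$ is holomorphic near the closed polydisc, $G(0)=1$, and $G$ commutes with $N_j$ on the divisor $z_j=0$.

\item[(b)] \emph{$SL_2$-orbit theorem} \cite{CKS}. There is a real representation of $\mathfrak{sl}_2^{\,k}$ preserving $Q$, with Cartan generators $h_j$, and a bigrading $H_\bC=\bigoplus_{0\leq p,q\leq3}I^{p,q}$ with $\overline{I^{p,q}}=I^{q,p}$. The raising, Cartan and lowering generators have bidegrees $(1,1)$, $(0,0)$ and $(-1,-1)$. The operator $h_1+\dots+h_j$ splits $W^j$, and for $j=k$ it equals $p+q-3$ on $I^{p,q}$. The space $\bigoplus_qI^{3,q}$ is a line. It is spanned by the image $\hat a_0$ of $a_0$ under an automorphism that commutes with all $N_j$ and acts trivially on the graded pieces of $W^k$.

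\item[(c)] \emph{Norm estimates} \cite{CKS,Kashiwara}. Let $H_\bR=\bigoplus_{\ell\in\bZ^k}H_\ell$ be a decomposition with $W^j_r=\bigoplus_{\ell_j\leq r}H_\ell$ for all $j,r$. Then on the sector $\|v\|^2$ is bounded above and below by constant multiples of $\sum_\ell s_1^{\ell_1}\cdots s_k^{\ell_k}|v_\ell|^2$.

\item[(d)] \emph{Mixed Lefschetz theorem} \cite[\S4]{Cattani}. A product of three elements of the open cone spanned by the $N_j$ maps $\mathrm{Gr}^{W^k}_3$ isomorphically to $\mathrm{Gr}^{W^k}_{-3}$.
\end{itemize}

By (b) there is a decomposition as in (c) with $Q(H_\ell,H_{\ell'})=0$ unless $\ell+\ell'=0$. Such decompositions form a principal homogeneous space for a unipotent group over $\bQ$, namely the symplectic maps that preserve all $W^j$ and act trivially on the joint graded pieces. Such a space has a rational point, so we take the $H_\ell$ to be rational. We fix a rational basis adapted to them, scaled so that integral vectors have integer coordinates.

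We call $\ell$ a \emph{weight} if $H_\ell\neq0$, and compare weights componentwise. Let $\theta_j=(0,\dots,0,1,\dots,1)$, with the first 1 in position $j$. Then $N_j$ maps $H_\ell$ into weights $\leq\ell-2\theta_j$.

The Calabi-Yau condition leaves few possible weights. The vector $\hat a_0$ lies in $I^{3,d}$ for some $0\leq d\leq3$, and it is a highest weight vector. Its weight is therefore
\begin{equation}
\nu=\theta_{j_1}+\dots+\theta_{j_d},\qquad j_1\leq\dots\leq j_d .
\end{equation}
Apart from $\hat a_0$ and its conjugate, highest weight vectors have $p,q\leq2$, so they generate singlets or doublets. Thus every weight is of the form
\begin{equation}
0,\qquad\pm\theta_j,\qquad\hbox{or}\qquad\pm\theta_{j_1}\pm\dots\pm\theta_{j_d},
\label{weights}
\end{equation}
and all those of the last kind occur. By (b), $a_0$ has only weights $\leq\nu$, and it has the same nonzero $\nu$-component as $\hat a_0$. If $d\leq2$, this component is linearly independent of its conjugate. If $d=3$, then $H_\nu$ is a line and $\nu$ is the only weight with $\ell_k=3$.

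Put $u_i=y_{j_i}$ for $i\leq d$ and $u_i=1$ for $d<i\leq3$. If $d=0$ set $j_1=k+1$. We will see that the variables $y_j$ with $j<j_1$ hardly affect $\Omega$, so we use a norm that ignores them:
\begin{equation}
\lambda_\ell=\prod_{j\geq j_1}s_j^{\ell_j/2},\qquad
|v|_\lambda=\sum_\ell\lambda_\ell|v_\ell|,\qquad
V=\lambda_\nu^2=u_1u_2u_3 .
\end{equation}
By (\ref{weights}), every weight satisfies
\begin{equation}
|\ell_j|\leq\nu_j\quad(j\geq j_1),\qquad\hbox{so}\qquad V^{-1/2}\leq\lambda_\ell\leq V^{1/2}.
\label{top}
\end{equation}
In this norm $Q$ is bounded, and $N_j=O(1/y_j)$ for $j\geq j_1$. Hence $E=\exp\sum_{j\geq j_1}t_jN_j$ is bounded.

For $i<j_1$ we have $N_ia_0\in W^i_{-2}$, which is zero by (\ref{weights}). Let $b_j$ be $a(z)$ with $z_1,\dots,z_j$ set to zero, so that $b_0=a$, $b_k=a_0+o(1)$ and $|b_{j-1}-b_j|\lesssim e^{-2\pi y_j}$. By (a), $N_ib_j=0$ whenever $i\leq j$ and $i<j_1$. So for $j<j_1$ the vector $e^{\sum t_iN_i}(b_{j-1}-b_j)$ involves only powers of the $t_i$ with $i\geq j$, and its constant norm is $O(y_j^3e^{-2\pi y_j})$. This gives
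\begin{equation}
|\Omega-Eb_{j_1-1}|\lesssim\sum_{j<j_1}e^{-\pi y_j}.
\label{flat}
\end{equation}
For $j\geq j_1$ we have $|E(b_{j-1}-b_j)|_\lambda\lesssim V^{1/2}e^{-2\pi y_j}$ by (\ref{top}). Therefore
\begin{equation}
|\Omega-Eb_m|_\lambda\lesssim V^{1/2}e^{-\pi y_m}\qquad(j_1\leq m\leq k).
\label{approx}
\end{equation}
In all cases $|\Omega-Ea_0|_\lambda=o(V^{1/2})$. Using (c) for the last inequality, we conclude that
\begin{equation}
|\Omega|_\lambda\lesssim V^{1/2},\qquad \Omega_\nu=(a_0)_\nu+o(1),\qquad e^{-K}\gtrsim V .
\label{size}
\end{equation}

\subsection{Finiteness}

Consider a critical pair in the sector, $\gamma=\re(C\Omega)$, and put $\rho=|C|V^{1/2}$. By (\ref{attr}) and (\ref{size}),
\begin{equation}
\rho\lesssim|Z|,\qquad|\gamma_\ell|\lesssim\rho/\lambda_\ell\quad\hbox{for every weight }\ell.
\label{box}
\end{equation}
The key point is that one of the top components of $\gamma$ is as large as this allows. For $d=3$ let $\nu'=\nu-2\theta_{j_3}$. We claim that
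\begin{equation}
|\gamma_\mu|\gtrsim\rho/\lambda_\mu\qquad\hbox{for }\mu=\nu,\hbox{ or else $d=3$ and this holds for }\mu=\nu'.
\label{key}
\end{equation}
For $d\leq2$ this follows from (\ref{size}), because the real and imaginary parts of $(a_0)_\nu$ are independent.

Now let $d=3$. By (\ref{weights}),
\begin{equation}
\ell_j\leq\nu'_j\quad\hbox{for all weights $\ell\neq\nu$ and all $j\geq j_1$},\qquad
\lambda_{\nu'}=V^{1/2}/u_3 .
\label{second}
\end{equation}
Let $e$ be the basis vector of $H_\nu$. Multiplying $\Omega$ by a holomorphic unit, we normalize $\Omega_\nu=a_\nu=e$. With $N=\sum_{j\geq j_1}y_jN_j$ we have $E=e^{iN}+o(1)$ and $|a_0-e|_\lambda=o(V^{1/2})$, so
\begin{equation}
|\Omega-e^{iN}e|_\lambda=o(V^{1/2}),\qquad e^{-K}=\tfrac43|Q(e,N^3e)|+o(V).
\label{cubic}
\end{equation}
Let $\kappa_{ijl}=\pm Q(e,N_iN_jN_le)$. By (d) this trilinear form does not vanish on triples from the open cone, so we can choose the overall sign to make all $\kappa_{ijl}\geq0$. A coefficient $\kappa_{ijl}$ can be nonzero only if $\theta_i+\theta_j+\theta_l\leq\nu$. As all $s_j\to\infty$, every such monomial $y_iy_jy_l$ other than $u_1u_2u_3$ is negligible compared with $V$. Since $e^{-K}\gtrsim V$, it follows that $\kappa_{j_1j_2j_3}>0$.

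The vector $N_{j_1}N_{j_2}e$ has only weights $\leq-\nu'$, and $Ne$ has only weights $\leq\nu'$. Hence
\begin{equation}
|(Ne)_{\nu'}|\gtrsim|Q(N_{j_1}N_{j_2}e,Ne)|=\sum_{l\geq j_1}\kappa_{j_1j_2l}\,y_l\gtrsim u_3 .
\end{equation}
By (\ref{cubic}), $\gamma_\nu=(\re C)e$ and $\gamma_{\nu'}=-(\im C)(Ne)_{\nu'}+o(|C|u_3)$. One of $|\re C|$ and $|\im C|$ is at least $|C|/2$, and this proves (\ref{key}).

We now use integrality. By (\ref{key}) the component $\gamma_\mu$ is nonzero, so $|\gamma_\mu|\gtrsim1$. Then (\ref{box}) gives
\begin{equation}
|Z|^2\gtrsim\rho^2\gtrsim\lambda_\mu^2\geq\frac{u_1u_2}{u_3}\geq u_1 .
\label{decay}
\end{equation}
Thus the heights of the maxima are $O(u_3/u_1u_2)$, uniformly in $\gamma$. Related lower bounds on black hole entropies in infinite distance limits were argued for in \cite{CDLLU}, in connection with the species scale.

If $|Z|\leq R$, then $u_1\lesssim R^2$ by (\ref{decay}). Also, by (\ref{top}) and (\ref{box}),
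\begin{equation}
|\gamma|\lesssim R\,u_1^{3/2}.
\label{ball}
\end{equation}
So only finitely many charges occur in the sector. The critical points of a single charge might still accumulate at the boundary. To exclude this we use o-minimality, as in \cite{BGST}. By (a), the function $\Omega$ on the sector is definable in the o-minimal structure $\bR_{\rm an,exp}$ \cite{vdD}. So is the set of pairs $(z,\gamma)$ that satisfy (\ref{attr}) with $\gamma$ real. Its fiber over each $\gamma$ is discrete, by (\ref{hess}). In an o-minimal structure, discrete fibers of a definable family are finite and of uniformly bounded size \cite{vdD}. Hence
\begin{equation}
\hbox{each $\gamma$ has $O(1)$ critical points in the sector.}
\label{mult}
\end{equation}
By compactness, finitely many sectors cover $\cM$. This proves that $\cN(R)$ is finite.

\subsection{Few critical points lie far out}

Call a critical pair \emph{exceptional} if $n=1$, $d=3$ and $\gamma_\nu=0$. We will show that in each sector, for $T\geq2$,
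\begin{equation}
\#\{\hbox{non-exceptional pairs with }|Z|\leq R,\ u_1>T\}\lesssim R^{2n+2}\,T^{-\eta/2},
\label{tail}
\end{equation}
where $\eta=1/(2n(2n+1))$. We may assume $d\geq1$.

The input is an approximate scaling property of $\Omega$. Fix $m$ with $j_1\leq m\leq k$. Let $Y$ act on $H_\ell$ as multiplication by $\ell_m$, and put
\begin{equation}
\sigma=s_m^{-1/2},\qquad N_{(m)}=\sum_{j_1\leq j\leq m}y_jN_j .
\end{equation}
Errors in vectors and operators are measured in $|\cdot|_\lambda$. For $j\geq j_1$, the part of $t_jN_j$ that lowers weights by $2\theta_j+\beta$, with $\beta\geq0$, is $O(1/\lambda_\beta)$. This is $O(\sigma)$ unless $\beta_m=0$. Also $x_jN_j=O(\sigma)$ for $j_1\leq j\leq m$. Hence $[Y,\sum_{j\geq j_1}t_jN_j]=-2iN_{(m)}+O(\sigma)$, and since the $N_j$ commute, $[Y,E]=-2iN_{(m)}E+O(\sigma)$. By (\ref{top}), $(Y-\nu_m)b_m=O(\sigma V^{1/2})$. Together with (\ref{approx}), this gives
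\begin{equation}
Y\Omega=(\nu_m-2iN_{(m)})\Omega+O(\sigma V^{1/2}).
\label{scaling}
\end{equation}

The transversality relation $Q(\Omega,\partial\Omega/\partial t_j)=0$ reads $Q(a,N_ja+2\pi iz_j\partial_ja)=0$. So $Q(b_m,N_jb_m)=0$ for $j\leq m$, and $Q(\Omega,N_{(m)}\Omega)=O(\sigma V)$ by (\ref{approx}). By (\ref{scaling}), $Y\gamma=\nu_m\gamma+2N_{(m)}\im(C\Omega)+O(\sigma\rho)$. As the form $Q(\cdot,N_{(m)}\cdot)$ is real and symmetric, we obtain
\begin{equation}
Q(\gamma,Y\gamma)=\im\big(C^2Q(\Omega,N_{(m)}\Omega)\big)+O(\sigma\rho^2)=O(\sigma\rho^2).
\label{quadric}
\end{equation}
The charges therefore lie close to a fixed quadric.

Divide the critical pairs into \emph{cells}, by confining $\rho$ and each $y_j$ with $j\geq j_1$ to an interval between consecutive powers of 2. In a cell, $\rho$, $u_i$, $\sigma$ and $\lambda_\ell$ are constant up to bounded factors. By (\ref{mult}) it is enough to count charges. By (\ref{box}) they lie in a box with sides of order $\rho/\lambda_\ell$. The product of the sides is $\rho^{2n+2}$, because the weights come in opposite pairs. A side of length $\gtrsim1$ contains at most a constant times its length in integers.

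The quadric shortens one side of this box. Since $u_1=\prod_{j\geq j_1}s_j$, we can choose $m$ with $\sigma\leq u_1^{-1/2n}$. By (\ref{key}), each charge in the cell has $|Q(f,\gamma)|\gtrsim\rho/\lambda_\mu$ for some basis vector $f\in H_{-\mu}$. We treat the finitely many choices of $f$ separately. We have
\begin{equation}
Q(\gamma+hf,Y(\gamma+hf))=Q(\gamma,Y\gamma)+2h\mu_m\,Q(f,\gamma),\qquad\mu_m\geq1 .
\end{equation}
So once the other coordinates are fixed, (\ref{quadric}) confines the coordinate along $f$ to an interval of length $O(\sigma\rho\lambda_\mu)$, in place of $O(\rho\lambda_\mu)$. Moreover $\sigma\rho\lambda_\mu\gtrsim1$, by (\ref{decay}) and $s_m\leq u_1$. We thus save a factor $u_1^{-1/2n}$ in the count.

Consider first the charges with $\gamma_\nu\neq0$. If the cell contains one, then $\rho\gtrsim V^{1/2}$, so all sides are $\gtrsim1$. Their number is therefore
\begin{equation}
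\lesssim\rho^{2n+2}\,u_1^{-1/2n}.
\label{caseA}
\end{equation}

The remaining charges have $\gamma_\nu=0$, which forces $d=3$ and $\gamma=c\im\Omega$ with $c$ real and $|c|=|C|$. At a large complex structure point they are the charges without D6-branes. The side of weight $\nu$ may now be much shorter than 1, and yet it contains a lattice point. The other $2n+1$ sides are $\gtrsim1$ by (\ref{second}) and (\ref{decay}), and their product is
\begin{equation}
\rho^{2n+1}V^{1/2}=\rho^{2n+1}\lambda_{\nu'}u_3\lesssim\rho^{2n+2}u_3 .
\label{excess}
\end{equation}
With the saving from the quadric, the number of these charges is
\begin{equation}
\lesssim\rho^{2n+2}\,u_3\,u_1^{-1/2n}.
\label{caseB1}
\end{equation}
This is not enough when $u_3$ is large. For $n\geq2$ we get a second bound by going back to (\ref{excess}) and shortening two sides in a different way.

The first side belongs to a basis vector of weight $\nu''=\theta_{j_1}-\theta_{j_2}-\theta_{j_3}$, and has length $|c|u_2u_3$. By (\ref{flat}), $\Omega_{\nu''}=(Eb_{j_1-1})_{\nu''}+O(1)$. Expand $E$ in powers of the $t_jN_j$. Terms containing an $N_j$ with $j_1\leq j<j_2$ do not contribute, by (\ref{top}), since $\nu''_j=\nu_j$ for such $j$. So all the $t_j$ that appear are $O(u_2)$. As $\nu''_k=-1$, the cubic terms do not contribute, and the quadratic terms act only on the real component $e$ of $b_{j_1-1}$. Since $\im(t_it_j)=x_iy_j+x_jy_i$, we find $|\im\Omega_{\nu''}|\lesssim u_2$. This side thus shrinks to $|c|u_2$, which is still $\gtrsim1$ because $|c|u_3=\rho/\lambda_{\nu'}\gtrsim1$. We save a factor $1/u_3$.

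For the second side, choose now $m\geq j_3$ with $\sigma\leq u_3^{-1/2n}$. By (\ref{weights}) the eigenvalues of $Y$ lie in $\{0,\pm1,\pm3\}$, and $\pm3$ are simple. Write $\Omega^{(r)}$ for the component of $\Omega$ with eigenvalue $r$. Let $N'$ be the part of $N_{(m)}$ that lowers $Y$ by exactly 2. It is real and bounded, and $N_{(m)}=N'+O(\sigma)$. By (\ref{scaling}),
\begin{equation}
(3-r)\Omega^{(r)}=2iN'\Omega^{(r+2)}+O(\sigma V^{1/2}).
\end{equation}
Starting from $\Omega^{(3)}=e$ and $\Omega^{(2)}=0$, we get $\Omega^{(-1)}=-\frac12N'^2e$ and $\Omega^{(0)}=0$, up to errors $O(\sigma V^{1/2})$. Taking imaginary parts,
\begin{equation}
|\gamma_\ell|\lesssim\sigma\rho/\lambda_\ell\qquad\hbox{if }\ell_m\in\{0,-1\}.
\end{equation}
These shortened sides are still $\gtrsim1$, because $\nu'_m=1$ and (\ref{second}) give $\lambda_\ell\leq\sigma\lambda_{\nu'}$. The eigenvalues $1$ and $-1$ have equal multiplicity, so at least $n$ basis vectors have $\ell_m\in\{0,-1\}$. If $n\geq2$, one of them differs from the vector used for the first side, and we save a further factor $\sigma$. The number of charges with $\gamma_\nu=0$ is then
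\begin{equation}
\lesssim\rho^{2n+2}\,u_3^{-1/2n}.
\label{caseB2}
\end{equation}
This is the only step that needs $n\geq2$.

Take the geometric mean of (\ref{caseB1}) and (\ref{caseB2}) with exponents $\frac1{2n+1}$ and $\frac{2n}{2n+1}$. The powers of $u_3$ cancel. Together with (\ref{caseA}), this shows that each cell contains $O(\rho^{2n+2}u_1^{-\eta})$ non-exceptional pairs. For given intervals of $\rho$ and $u_1$ there are $O((\log 2u_1)^{n-1})$ cells. Summing over the intervals with $\rho\lesssim R$ and $u_1>T$ gives (\ref{tail}).

\subsection{The number of maxima}

Cover $\cM$ by finitely many sectors, and remove the overlaps to get a partition into definable pieces. Let $\cM_T$ be the union over all pieces of the regions $u_1\leq T$. It need not be relatively compact; for instance it contains all pieces with $d=0$.

We use the lattice point theorem of Barroero and Widmer \cite{BW}. For a fixed lattice of covolume one and a family of bounded sets definable in an o-minimal structure, it states that the number of lattice points in a set differs from its volume by at most a constant times one plus the sum of the volumes of its projections to proper coordinate subspaces. The constant is uniform in the family.

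For each piece, let $A_i$ be the set of real $\gamma$ that have at least $i$ critical points in the piece with $u_1\leq T$ and $|Z|\leq R$. These sets form definable families with parameters $R$ and $T$. By (\ref{mult}), only boundedly many $i$ occur. The bound (\ref{ball}) did not use integrality, so the $A_i$ lie in a ball of radius $O(RT^{3/2})$. Their total volume is given by (\ref{volume}). The number of critical pairs over $\cM_T$ with $|Z|\leq R$ is therefore
\begin{equation}
c_n\Vol(\cM_T)R^{2n+2}+O\big((RT^{3/2})^{2n+1}\big).
\label{bulk}
\end{equation}

Apply this to $T$ and to some $T'>T$, subtract, and let $R\to\infty$. Exceptional charges lie in a hyperplane, so for fixed $T'$ they contribute only $O(R^{2n+1})$. Comparison with (\ref{tail}) gives $\Vol(\cM_{T'}\setminus\cM_T)\lesssim T^{-\eta/2}$, uniformly in $T'$. Hence $\Vol(\cM\setminus\cM_T)\lesssim T^{-\eta/2}$.

Now add (\ref{tail}) and (\ref{bulk}) with $T=R^{1/(6n+3)}$. The error in (\ref{bulk}) becomes $O(R^{2n+3/2})$, and we obtain
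\begin{equation}
\cN(R)=c_n\Vol(\cM)R^{2n+2}+\cN_{\rm exc}+O(R^{2n+2-\delta}),\qquad
\delta=\frac1{12n(2n+1)^2},
\label{total}
\end{equation}
where $\cN_{\rm exc}$ counts the exceptional pairs with $|Z|\leq R$ and $u_1>T$. For $n\geq2$ there are none, and (\ref{many}) is proved.

We add three comments. First, the argument applies unchanged to any semialgebraic subset of $\cM$. So for $n\geq2$ the maxima become equidistributed in the Weil-Petersson measure, and no fraction of them escapes to the boundary.

Second, replacing $\gamma$ by $h\gamma$ divides $S$ by $h^2$, so the highest maxima have primitive $\gamma$. By M\"obius inversion, counting only primitive cycles divides the leading terms in (\ref{many}) and (\ref{one}) by $\zeta(2n+2)$.

Third, we have compared critical values at smooth Calabi-Yaus. The function $S$ itself can be unbounded, for instance near a zero of the fixed period, and the singular points considered in \cite{GSV} are not in $\cM$. Our argument shows that the comparison of heights selects a finite nonempty set of points. It does not locate them, nor show that there is only one.

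\section{One-modulus models}

It remains to count the exceptional pairs. Let $n=1$. A puncture $P$ of $\cM$ is a \emph{large complex structure point} if the logarithm $N$ of the unipotent part of its monodromy has $N^3\neq0$. This is the case $d=3$. The semisimple part of the monodromy commutes with $N$, so it is $\pm1$, and $e^N$ is integral. Choose a basis $f_3,f_1,f_{-1},f_{-3}$ of $H_\bZ$ adapted to the weight filtration. With suitable signs, and modulo vectors of lower weight,
\begin{equation}
Nf_3=rf_1,\qquad Nf_1=\kappa f_{-1},\qquad Nf_{-1}=rf_{-3},
\end{equation}
where $r$ and $\kappa$ are positive integers. The first and last coefficients agree because $Q$ is unimodular and invariant. We define $r_P=r$. On a cover, $r$ is multiplied by the ramification index at the puncture, so $\sum_Pr_P$ is multiplied by the degree. The reduction made in section 2.2 is thus compatible with (\ref{one}).

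Normalize the coefficient of $f_3$ in $\Omega$ to be 1. Choose the coordinate $z=e^{2\pi it}$, here and in section 2, so that the coefficient of $f_1$ is $rt$. Then
\begin{equation}
\Omega=f_3+rtf_1+\Big(\frac{r\kappa}2t^2+\alpha t+A(z)\Big)f_{-1}
+\Big(\frac{r^2\kappa}6t^3+B(t,z)\Big)f_{-3}.
\end{equation}
Here $\alpha$ is real, $A$ is holomorphic at $z=0$, and $B$ is a polynomial of degree at most two in $t$ with coefficients holomorphic at $z=0$. It follows that $e^{-K}=\frac43r^2\kappa y^3+O(y^2)$.

The infinite family of maxima discussed in \cite{GSV,Fiol} has $\gamma=\pm\re\Omega$, with heights of order $y^{-3}$. The exceptional charges are instead
\begin{equation}
\gamma=\frac p{ry}\im\Omega=p\,(f_1+\varphi f_{-1}+\psi f_{-3}),\qquad
|Z|^2=\frac{\kappa p^2}3\big(y+O(1)\big),
\label{D4}
\end{equation}
where $p$ is a nonzero integer. For fixed $p$ their heights fall only as $1/y$, which saturates (\ref{decay}). For bounded $x$,
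\begin{equation}
\begin{gathered}
\varphi=\kappa x+\frac\alpha r+\frac{\im A(z)}{ry},\qquad
\psi=-\frac{r\kappa}6y^2+O(y),\\
\partial_x\psi=O(1),\qquad\partial_y\psi=-\frac{r\kappa}3y+O(1).
\end{gathered}
\end{equation}
We must count the points with $y>T$, taken modulo $x\to x+1$, at which $p\varphi$ and $p\psi$ are integers.

Fix $p$. For large $y$ the function $\varphi$ increases with $x$, and $\varphi(x+1,y)=\varphi(x,y)+\kappa$. So the condition $p\varphi\in\bZ$ defines exactly $\kappa|p|$ curves on the cylinder. Each has a lift $x=x(y)$ with $x$ bounded and $dx/dy=O(y^{-2})$, uniformly in $p$. Along such a lift $\psi$ is monotonic. By (\ref{D4}), the condition $|Z|\leq R$ cuts the curve off at $y=y_p+O(1)$, where $y_p=3R^2/(\kappa p^2)$.

Put $p_*=2R\sqrt{3/(\kappa T)}$. For large $T$ there are no solutions with $|p|>p_*$. For $|p|\leq p_*$, each curve carries $|p|\big(r\kappa y_p^2/6+O(y_p+T^2)\big)$ of them. The contribution of $P$ to $\cN_{\rm exc}$ is therefore
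\begin{equation}
\sum_{0<|p|\leq p_*}\Big(\frac{3r}{2}\,\frac{R^4}{p^2}+O(R^2+p^2T^2)\Big)
=\frac{\pi^2}2\,r\,R^4+O(R^3T^{1/2}).
\end{equation}
The triple intersection number $\kappa$ has dropped out. Inserting this in (\ref{total}), with $T=R^{1/9}$, completes the proof of (\ref{one}).

As an example take the mirror quintic \cite{CdGP}, with $\cM=\mathbb{P}^1\setminus\{0,1,\infty\}$. Its only large complex structure point is $z=0$, where the integral monodromy sends $X^1\to X^1+X^0$, so $r=1$. In the gauge where the periods are hypergeometric, $K$ grows like $-3\log|\log|z||$ at $z=0$, is bounded at the conifold point, and behaves as $\frac25\log|z|$ at infinity. Stokes' theorem gives the known value $\Vol(\cM)=\pi/5$. Hence
\begin{equation}
\cN(R)\sim\Big(\frac25+\frac12\Big)\pi^2R^4=\frac9{10}\,\pi^2R^4 .
\end{equation}
This is $9/4$ times the volume prediction. As $R\to\infty$, four ninths of the critical pairs spread uniformly over the moduli space, and five ninths escape to the large complex structure point.

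For an exactly cubic prepotential the extra term has a classical counterpart, which provides a check. The charges can then be taken to be integral binary cubic forms, with $|Z|^4$ proportional to the discriminant. The moduli space is the modular curve, with $K=-3\log y+\hbox{const}$, so $\Vol=\pi/4$, and $r=3$. This lattice is not unimodular, which rescales both terms of (\ref{one}) by the same factor. Our formula then says that the total is four times the volume term. Indeed, the number of $SL(2,\bZ)$ classes of forms with discriminant between $0$ and $X$ is asymptotically $\pi^2X/9$ \cite{Shintani}, while the irreducible forms, which account for the volume, number $\pi^2X/36$ \cite{Davenport}. The exceptional pairs play the role of the reducible forms, in moduli spaces that need not have any continuous symmetry.

\end{document}
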